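# Anomalously Slow Relaxation in the Random Phase Sine Gordon Model at Infinite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove a lower bound of order $1/T$ on the dynamical exponent of the discrete gaussian model on a disordered substrate, which is the infinite coupling limit of the Random Phase Sine Gordon model. At any sufficiently low fixed temperature $T>0$, an $L\times L$ sample with free boundary has, with high probability, relaxation time at least $L^{c/T}$ and mobility at most $L^{-c/T}$. Along the boundary, the length that equilibrates in time $t$ grows at most like $t^{CT}$.

## 1 Introduction

Crystal surfaces on rough substrates and planar arrays of pinned flux lines are both described by the Random Phase Sine Gordon model [1, 2]. The Renormalisation Group predicts a glass phase below $T_C=\kappa/\pi$, in which a length $\xi$ equilibrates in a time $\xi^z$. Near the transition it gives $z\simeq2+2e^\gamma(1-T/T_C)$ [3].

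Lancaster and Ruiz-Lorenzo [4] observed $z>2$ in simulations at couplings $\lambda=0.5$, $2$ and $\infty$. Schehr and Rieger [5] went to lower temperatures and fitted $z\approx2.5\,T_C/T$, the form expected when barriers grow logarithmically (compare [6]). The rigorous work known to us concerns equilibrium [7, 8], and we know of no proof that $z>2$ at any positive temperature. In this letter we prove $z\ge c/T$ for $\lambda=\infty$ with free boundary conditions.

On the box $\Lambda=\{1,\dots,L\}^2$ the Hamiltonian is

$$H=\frac\kappa2\sum_{\langle ij\rangle\subset\Lambda}(\phi_i-\phi_j)^2,\qquad \phi_i=n_i+\eta_i,\quad n_i\in\mathbb Z,\tag{1}$$

with $\eta_i$ independent and uniform on $[0,1)$. Put $\beta=\kappa/T$. The Gibbs measure $\mu$ lives on configurations modulo the global shift $n\to n+1$. Brackets, Var and Cov are thermal, while a bar and $\mathbb P$ refer to the disorder. We write $n_A$ for the mean of $n$ over a set $A$. The letters $c,C$ denote positive absolute constants.

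We allow any shift-invariant continuous-time dynamics with moves $n_i\to n_i\pm1$, rates at most 1 and detailed balance. Metropolis dynamics is an example. The dynamics starts in equilibrium. Let $t_{\rm rel}$ be its inverse spectral gap on configurations modulo shifts, and set

$$D_L=\limsup_{t\to\infty}\frac{\langle(n_\Lambda(t)-n_\Lambda(0))^2\rangle}{2t},\qquad 
\Delta_{xy}(t)=\overline{\big\langle[(\phi_x-\phi_y)(t)-(\phi_x-\phi_y)(0)]^2\big\rangle}.$$

By the Einstein relation, $D_L/T$ is the linear mobility of the sample.

**Theorem.** *There is an absolute $\beta_0$ such that the following hold for $\beta\ge\beta_0$ and $L\ge L_0(\beta)$.*

*(a) With probability at least $1-L^{-c}$,*
$$t_{\rm rel}\ge L^{c\beta}\qquad\text{and}\qquad D_L\le L^{-c\beta}.$$

*(b) For all boundary sites $x,y$ and all $t\ge(\log L)^\beta$,*
$$\Delta_{xy}(t)\le C\beta^{-2}\log t+C .$$

For comparison, the gaussian model has $t_{\rm rel}\asymp1/D_L\asymp L^2$. The fully equilibrated value of $\Delta_{xy}$ is of order $\beta^{-1}\log(1+|x-y|)$, by Proposition 2(i) below. So (b) bounds the equilibrated length along the boundary by a $\beta$-dependent constant times $t^{C/\beta}$.

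The proof has two parts. To move a piece of the surface by one unit, its block averages must pass through fractional values on many scales at once (Section 2). At a free boundary this costs a free energy proportional to the number of scales (Section 3).

## 2 Dynamics

The boundary of $\Lambda$ is a cycle, and intervals and distances on it are taken along this cycle. Let $I$ be a boundary interval of $r=2^k$ sites, and write $\operatorname{av}_x$ for the average over $x\in I$. For $1\le j\le k$, let $B_j(x)$ be the dyadic block of $I$ with $2^j$ sites that contains $x$. Take two independent replicas $n,n'$ in the same disorder and put

$$\psi=n-n',\qquad W_x=\sum_{j=1}^k\|\psi_{B_j(x)}\|,$$

where $\|\cdot\|$ is the distance to the nearest integer. Let $s=c_0\beta$, with the absolute constant $c_0$ fixed in Section 3. We call $I$ *pinned* if

$$\operatorname{av}_x\log\langle e^{sW_x}\rangle\le sk/8 .\tag{2}$$

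Call $F$ a *height variable* if $F(n+1)=F(n)+1$. Write $\partial_iF(n)=F(n+\delta_i)-F(n)$, and let

$$\mathcal E(F)=\sum_{i,n}\mu(n)\,{\rm rate}(n\to n+\delta_i)\,(\partial_iF)^2$$

be the Dirichlet form. Finally put $V_I=\operatorname{av}_x\operatorname{Var}(n_x-n_I)$.

**Proposition 1.** *If $I$ is pinned, there is a height variable $F_I$, depending only on the heights in $I$, with*

$$\langle(F_I-n_I)^2\rangle\le C(1+V_I),\qquad \mathcal E(F_I)\le C(1+V_I)\,e^{-sk/16}.$$

*Proof.* We use a resolvent approximation to the corrector, as in [9], together with monotonicity.

Let $\nu$ be the law of the heights in $I$ modulo shifts. The Boltzmann weight satisfies the FKG lattice condition. By the four functions theorem [10], so does $\nu$, viewed as a function on $\mathbb Z^I$. The Metropolis chain for $\nu$, with rates $\min(1,\nu(n\pm\delta_x)/\nu(n))$, therefore preserves the pointwise order. Denote its generator by $\mathcal L_I$. Its Dirichlet form is

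$$\mathcal E_I(F,G)=\sum_{x\in I}\sum_n w_x(n)\,\partial_xF\,\partial_xG,\qquad w_x(n)=\min(\nu(n),\nu(n+\delta_x)).$$

Detailed balance gives $\mu(n)\,{\rm rate}(n\to n+\delta_x)\le\min(\mu(n),\mu(n+\delta_x))$. Hence $\mathcal E(F)\le\mathcal E_I(F,F)$ for functions of the heights in $I$.

Let $\alpha=e^{-sk/16}$. Define $F(n)$ as the expected value of $n_I$ after this chain has run from $n$ for an exponential time of rate $\alpha$. Then $F$ is an increasing height variable, so

$$0\le\partial_xF\le1 .$$

The function $f=F-n_I$ is bounded and shift-invariant. It satisfies $\mathcal L_IF=\alpha f$, and hence $\langle f\rangle=0$. Put $A=\mathcal E_I(F,n_I)$. For any height variable $G$ with $G-n_I\in L^2(\nu)$, summation by parts gives

$$\mathcal E_I(F,G)=A-\alpha\langle f\,(G-n_I)\rangle .$$

In particular $A=\mathcal E_I(F,F)+\alpha\langle f^2\rangle$. With $M=A/\alpha$, Cauchy–Schwarz then gives

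$$|\mathcal E_I(F,G)/A-1|\le\sqrt{\operatorname{Var}(G-n_I)/M}.\tag{3}$$

It suffices to show that $\sqrt M\le24(1+\sqrt{V_I})$. Suppose this fails.

The measures $\pi_x=w_x\,\partial_xF/A$ satisfy $0\le\pi_x\le\nu/A$. Their masses $p_x$ have $\operatorname{av}_xp_x=1$, and (3) with $G=n_x$ gives $\operatorname{av}_x|p_x-1|\le1/24$.

Fix $n'$ and a dyadic block $B$ with $|B|\ge2$. Define $g$ on $|B|^{-1}\mathbb Z$ by

$$g(0)=0,\qquad g(a+|B|^{-1})-g(a)=4\|a\|/|B| .$$

Since $|B|$ is even, $g(a+1)=g(a)+1$. Also $|g(a)-a|\le1$. Applying (3) to $G=g(n_B-n'_B)$ gives

$$\frac4{|B|}\sum_{x\in B}\pi_x(\|\psi_B\|)\ge1-\frac{1+\sqrt{\operatorname{Var}(n_B-n_I)}}{\sqrt M}.$$

The mean of $\sqrt{\operatorname{Var}(n_B-n_I)}$ over blocks of one size is at most $\sqrt{V_I}$. Averaging over these blocks and over $n'$, and summing over the $k$ sizes, we obtain

$$\operatorname{av}_x(\pi_x\otimes\nu)(W_x)\ge23k/96 .$$

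On the other hand, Jensen's inequality and $\pi_x\le\nu/A$ give

$$s\,(\pi_x\otimes\nu)(W_x)\le p_x\log\frac{\langle e^{sW_x}\rangle}{A\,p_x}.$$

We have $\operatorname{av}_xp_x\log p_x\ge0$ and $0\le\log\langle e^{sW_x}\rangle\le sk/2$. Averaging over $x$ and using (2),

$$\frac{23}{96}sk\le\frac{sk}8+\frac{sk}{48}+\log\frac1A .$$

Thus $A<\alpha$, so $M<1$, which is a contradiction. ∎

The remaining input concerns equilibrium alone and is proved in Section 3. Let $R(x,y)\asymp\log(1+|x-y|)$ be the effective resistance in $\Lambda$.

**Proposition 2.** *Let $\beta\ge\beta_0$ and $L\ge L_0(\beta)$, and let $r\ge\log^2L$ be a power of two.*

*(i) $\overline{\operatorname{Var}(n_x-n_y)}=R(x,y)/\beta$. For boundary sites and every disorder, $\operatorname{Var}(n_x-n_y)\le C|x-y|\log^2L$.*

*(ii) Let $r^{20}\le\rho\le L$. Each boundary interval of $\rho$ sites contains a non-random family of $r^9$ intervals of $r$ sites. At least half of them are pinned, except with probability at most $r^{40}/\rho^2$.*

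*(iii) Let $r$ be the largest power of two with $r^{1500}\le L$. With probability at least $1-1/r$, there are pinned intervals $I,I'$ of $r$ sites such that $\operatorname{Var}(F-F')\ge1/L$ for all height variables $F$ on $I$ and $F'$ on $I'$.*

*Proof of the Theorem.* Every height variable obeys

$$\langle(F(n(t))-F(n(0)))^2\rangle\le2t\,\mathcal E(F).\tag{4}$$

To see this, apply the spectral theorem to $e^{2\pi iF/N}$ on configurations modulo shifts by $N$, and let $N\to\infty$ using Fatou's lemma.

For (a), take $I,I'$ from (iii). By (i) and Proposition 1, both $\mathcal E(F_I)$ and $\mathcal E(F_{I'})$ are at most $\frac14Le^{-sk/16}$. The function $F_I-F_{I'}$ is shift-invariant, so

$$t_{\rm rel}\ge\frac{\operatorname{Var}(F_I-F_{I'})}{\mathcal E(F_I-F_{I'})}\ge L^{-2}e^{sk/16}.$$

Since $n_\Lambda-F_I$ is shift-invariant and square integrable, (4) gives $D_L\le\mathcal E(F_I)$. Finally $sk\ge c\beta\log L$, which proves (a) for $\beta_0$ large.

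For (b), let $r=2^k$ be minimal subject to $r\ge\log^2L$ and $e^{sk/16}\ge t$. The assumption on $t$ gives $\log r\le C\beta^{-1}\log t$. It is therefore enough to prove $\Delta_{xy}(t)\le C\beta^{-1}\log r+C$. If $r^{50}>L$, this follows from (i).

Otherwise let $\rho_i=2^ir^{50}$ for all $i\geq0$ with $\rho_i\le L$. Let $\mathcal A_i$ be the event that (ii) succeeds in both intervals of $\rho_i$ sites starting at $x$ and at $y$. For a pinned $I$, Proposition 1 and (4) give

$$\langle(n_x(t)-n_x(0))^2\rangle\le C\big(1+V_I+\operatorname{Var}(n_x-n_I)\big)\le C+\frac Cr\sum_{z\in I}\operatorname{Var}(n_x-n_z).$$

On $\mathcal A_i$, average this over the pinned members of the family, then include the other members at the cost of a factor 2. Do the same at $y$. By (i):

- The event $\mathcal A_0$ contributes at most $C+C\beta^{-1}\log r$ to $\Delta_{xy}(t)$.
- On $\mathcal A_{i+1}$, the thermal average in $\Delta_{xy}$ is at most $C\rho_i\log^2L$.
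- If no $\mathcal A_i$ occurs, that thermal average is at most $CL\log^2L$.

Decomposing by the first successful scale, the complement of $\mathcal A_0$ contributes at most

$$C\sum_i\mathbb P(\mathcal A_i^c)\,\rho_i\log^2L\le Cr^{41}\sum_i\rho_i^{-1}\le C.\qquad∎$$

## 3 Statics

Orient the boundary bonds around the cycle, and let $q_e$ and $q'_e$ be the increments of $n$ and $n'$ across $e$. For a real function $b$ on boundary bonds put

$$q(b)=\sum_eb_eq_e,\qquad K(b)=\log\langle e^{q(b)}\rangle+\log\langle e^{-q(b)}\rangle\ge0 .$$

We first decompose the difference of the replicas into arcs. The construction combines the two-replica idea behind cluster swapping [11] with the random pairing used for XY currents by van Engelenburg and Lis [12].

**Lemma 3.** *For every disorder there is, on an enlarged probability space, a finite family $\Gamma$ of pairs $\gamma=(e,e')$ of boundary bonds, called arcs, such that*

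$$q-q'=\sum_{\gamma\in\Gamma}\varepsilon_\gamma(\delta_e-\delta_{e'}).$$

*Given $\Gamma$ and $q+q'$, the $\varepsilon_\gamma$ are independent fair signs.*

*Proof.* Put $\sigma=\nabla(n+n')$ and $d=\nabla(n-n')$ on all bonds. These range over all pairs of curl-free integer fields with $\sigma\equiv d$ mod 2. Their weight is

$$e^{-\beta|\sigma+2\nabla\eta|^2/4}\prod_e\omega^{d_e^2},\qquad\omega=e^{-\beta/4}.$$

By Jacobi's triple product,

$$\sum_{d\in\mathbb Z}\omega^{d^2}z^d=\prod_{j\ge1}(1-\omega^{2j})\big(1+\omega^{4j-2}+\omega^{2j-1}(z+z^{-1})\big)=\sum_{m\ge0}a_m(z+z^{-1})^m$$

with $a_m\ge0$. We may therefore represent $d_e$ as the net flux of $m_e$ labelled, directed strands crossing $e$, with weight $a_{m_e}$.

The field $d$ is curl-free exactly when equally many strands enter and leave each plaquette. In each plaquette, match entering and leaving strands uniformly at random. The number of matchings depends only on the $m_e$. The strands then form closed loops, and open paths whose two ends cross boundary bonds.

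Neither the weight of this picture nor the constraint $\sigma\equiv m$ mod 2 involves the directions. Given $\sigma$ and the undirected curves, the curves thus have independent uniform orientations. Take $\Gamma$ to be the pairs of ends of the open paths. ∎

Two consequences are

$$e^{K(b)}=\Big\langle\prod_{(e,e')\in\Gamma}\cosh(b_e-b_{e'})\Big\rangle,\qquad 
\chi_{ee'}:=-\operatorname{Cov}(q_e,q_{e'})\ge0\quad(e\ne e').\tag{5}$$

Since $\sum_eq_e=0$, we also have $\operatorname{Var}q(b)=\sum_{\{e,e'\}}\chi_{ee'}(b_e-b_{e'})^2$.

Next we use the statistical tilt symmetry [13]. Let $\zeta_b$ solve $\beta(\nabla\zeta_b,\nabla f)=\sum_eb_e\nabla_ef$ for all $f$, and put $Q(b)=\beta|\nabla\zeta_b|^2$. Let $h(\eta)$ be the logarithm of the partition function. Completing the square shows that weighting $\mu$ by $e^{q(b)}$ replaces $\eta$ by $\eta-\zeta_b$, and that

$$\log\langle e^{q(b)}\rangle=\tfrac12Q(b)-\sum_eb_e\nabla_e\eta+h(\eta-\zeta_b)-h(\eta).\tag{6}$$

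A superscript $b$ will denote evaluation at $\eta-\zeta_b$. The quantities $h$, $K$ and $\chi$ are periodic in each $\eta_i$, so this shift preserves their joint law. Hence

$$\overline{K(b)}=Q(b)=\overline{\operatorname{Var}q(b)},\qquad\overline{\chi_{ee'}}=-\beta^{-1}\nabla_e\nabla_{e'}\mathcal G ,$$

where $\mathcal G$ is the Neumann Green function of $\Lambda$. The same computation for $n_x-n_y$ gives the first half of Proposition 2(i).

We use two standard estimates, obtained by the method of images from the expansion of the lattice potential kernel [14]. For all bonds, $|\nabla_e\nabla_{e'}\mathcal G|\le C(1+{\rm dist}(e,e'))^{-2}$. For bonds in the middle half of one side with $1\ll|e-e'|\ll L$, one has $-\nabla_e\nabla_{e'}\mathcal G\sim1/(\pi|e-e'|^2)$. Thus

$$\overline{\chi_{ee'}}\le\frac C{\beta|e-e'|^2}\ \text{ always},\qquad\overline{\chi_{ee'}}\ge\frac c{\beta|e-e'|^2}\ \text{ in the latter range}.\tag{7}$$

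We also need a bound valid for every disorder. For a nonempty proper subset $S\subset\Lambda$, condition on $n$ up to adding integer multiples of $1_S$. The multiple is a one-dimensional discrete gaussian. Its mean increases with its centre and equals the centre on $\frac12\mathbb Z$, so the two differ by at most $\frac12$. Therefore

$$|\langle(\nabla1_S,\nabla\phi)\rangle|\le\tfrac12\|\nabla1_S\|_1 .$$

Integrating over level sets extends this from $1_S$ to every function on $\Lambda$. Applying it to $\nabla_e\mathcal G$ gives $|\langle\nabla_e\phi\rangle|\le C\log L$. The derivative of $h(\eta-\zeta_b)$ in $b_e$ is $\langle\nabla_e\phi\rangle$ in the shifted disorder, so

$$|h(\eta-\zeta_b)-h(\eta)|\le C\|b\|_1\log L,\qquad|K(b)-Q(b)|\le C\|b\|_1\log L .\tag{8}$$

Take $b=\delta_e/\log L$ and use $e^{K(b)}\ge1+\operatorname{Var}q(b)$. This gives

$$\sum_{e'\ne e}\chi_{ee'}=\operatorname{Var}q_e\le C\log^2L .\tag{9}$$

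The $q_e$ are negatively correlated by (5), so the second half of Proposition 2(i) follows.

The next lemma is the main static estimate. Because an arc has only two ends, the nonlinear quantity $W_x$ is controlled by two linear tilts.

**Lemma 4.** *Let $r\le L$. For $x\in I$ there are non-random functions $u_x,v_x$, supported within distance $r$ of $x$, with $\ell^1$ norms at most $2r$ and $Q(u_x),Q(v_x)\le Ck/\beta$, such that for every disorder*

$$\log\langle e^{sW_x}\rangle\le k\log2+\tfrac12K(4su_x)+\tfrac12K(8sv_x).\tag{10}$$

*Proof.* For a bond $e$ in the window $[x-r,x+r]$, let $S_e$ be the set of sites of the window lying beyond $e$ as seen from $x$. For other bonds let $S_e=\emptyset$. Put

$$u(e)=\sum_{z\in S_e}|z-x|^{-1},$$

and let $v$ be the indicator of the bonds in $[x,x+r]$. Then $\|u\|_1=2r$ and $\|v\|_1=r$.

By (7), $Q(v)\le Ck/\beta$. Let $|e|$ be the distance from $x$ to the midpoint of $e$. For $|e|\le|e'|$ we have $0\le u(e)-u(e')\le\log(|e'|/|e|)$. So (7) also gives

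$$Q(u)\le\frac C\beta\sum_{|e|<r}\sum_{i\ge1}\frac{\log^2(1+i/|e|)}{i^2}\le\frac C\beta\sum_{|e|<r}\frac1{|e|}\le\frac{Ck}\beta .$$

Write $B_j=B_j(x)$. Summation by parts gives

$$\psi_{B_j}-\psi_x=\sum_e\vartheta_j(e)(q_e-q'_e),\qquad\vartheta_j(e)=\pm2^{-j}|S_e\cap B_j|,$$

with the plus sign ahead of $x$ and the minus sign behind. For an arc $\gamma=(e,e')$, let $\theta_{\gamma j}\in[-\frac12,\frac12]$ be congruent to $\vartheta_j(e)-\vartheta_j(e')$ mod 1. Since $\psi_x$ is an integer,

$$W_x\le\sum_j\Big|\sum_\gamma\varepsilon_\gamma\theta_{\gamma j}\Big| .$$

We claim that

$$\sum_j|\theta_{\gamma j}|\le2|u(e)-u(e')|+4|v(e)-v(e')| .\tag{11}$$

If $S_e$ and $S_{e'}$ are nested, the first term suffices, because $\sum_{j:\,z\in B_j}2^{-j}\le2/|z-x|$.

Otherwise $e$ and $e'$ lie in opposite halves of the window, and $|v(e)-v(e')|=1$. Let $\bar e$ be the mirror image of $e$ about $x$. The pair $(\bar e,e')$ falls under the nested case, and $u(\bar e)=u(e)$. The pair $(e,\bar e)$ encloses an interval $[x-a,x+a]$. Here $\|\vartheta_j(e)-\vartheta_j(\bar e)\|$ vanishes if $2^j\le a+1$, and is at most $(2a+1)2^{-j}$ otherwise. These terms sum to at most 4, so the triangle inequality proves (11).

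Now use $e^{|y|}\le e^y+e^{-y}$ for each $j$ and average over the signs:

$$\langle e^{sW_x}\rangle\le2^k\Big\langle\prod_\gamma\cosh\Big(s\sum_j|\theta_{\gamma j}|\Big)\Big\rangle .$$

Insert (11), then use $\cosh^2(y+y')\le\cosh2y\,\cosh2y'$, Cauchy–Schwarz and (5). This gives (10). ∎

We now fix $c_0$ so small that $Q(4su_x)$ and $Q(8sv_x)$ are at most $sk/64$, and take $\beta_0$ large enough that $s\ge30$. To pass from disorder averages to high probability, we show that $K$ self-averages along the boundary.

**Lemma 5.** *Let $\ell\ge\log L$ and $0<\delta\le1$. Let $g_1,\dots,g_m$ be non-random, with $\|g_i\|_1\le\ell$ and supports at mutual distances at least $d\ge1$. Then*

$$\mathbb P\Big(\Big|\frac1m\sum_i\big(K(g_i)-Q(g_i)\big)\Big|>\delta\Big)\le2e^{-cm\delta^2/\ell^4}+\frac{Cm\ell^4}{\delta^2d^2}.$$

*Proof.* Take $t_i$ uniform on $\{1,\dots,N\}$, independent of each other and of $\eta$, and let $b=\sum_it_ig_i$. By tilt symmetry we may replace each $K(g_i)$ by $K^b(g_i)$.

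Given $\eta$, the variables $X_i=K^{t_ig_i}(g_i)-Q(g_i)$ are independent. By (6), $X_i$ is the second difference of $t\mapsto h(\eta-t\zeta_{g_i})$ at $t_i$. So (8) gives $|X_i|\le C\ell^2$. The conditional mean of $X_i$ telescopes, and has modulus at most $C\ell^2/N$. Choose $N\asymp\ell^2/\delta$ so that this is at most $\delta/3$. Hoeffding's inequality bounds the probability that $|m^{-1}\sum_iX_i|>2\delta/3$ by the first term.

The error $K^b(g_i)-K^{t_ig_i}(g_i)$ is a sum of two mixed second differences of $\log\langle e^{q(\cdot)}\rangle$. Each is an average, over tilted measures, of $\pm\operatorname{Cov}(q(g_i),q(b-t_ig_i))$. Since $\chi\ge0$ in every tilted measure, tilt symmetry and (7) bound the mean absolute error by $CmN\ell^2/d^2$. Markov's inequality at level $\delta/3$ gives the second term. ∎

*Proof of Proposition 2(ii).* Space $m=r^9$ intervals of $r$ sites equally in the given interval. Apply Lemma 5 with $\ell=r^2$, $\delta=1$ and $d=\rho/(2m)$. Do this for each of the $r$ positions of $x$ within an interval, and for each of $4su_x$ and $8sv_x$. The total failure probability is at most

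$$4re^{-cr}+Cr^{36}/\rho^2\le r^{40}/\rho^2 .$$

Outside this event, the nonnegative quantity $\frac12\operatorname{av}_x[K(4su_x)+K(8sv_x)]$ has mean at most $sk/64+1$ over the family. It is therefore at most $sk/32+2$ for at least half the intervals. These are pinned, by (10) and $s\ge30$. ∎

*Proof of Proposition 2(iii).* Let $\rho=r^{50}$, so that $L\ge\rho^{30}$. A *group* consists of four consecutive stretches $J,P,J',P'$ of $\rho$ bonds each. Place $m=\rho^{15}$ groups in the middle half of one side, at mutual distances at least $c\rho^{15}$. For each group put $g_\pm=\rho^{-2}(1_J\pm1_{J'})$ and

$$Y=\rho^4\big[K(g_-)-K(g_+)\big]=\int_{[-1,1]^2}\sum_{e\in J,\,e'\in J'}\chi_{ee'}^{(t1_J+t'1_{J'})/\rho^2}\,dt\,dt' .$$

By (9), $0\le Y\le C\rho\log^2L$. By (7), $\overline Y\ge c/\beta$. Apply Lemma 5 to $g_+$ and to $g_-$, with $\ell=\rho$ and $\delta=\rho^{-5}$. The mean of $Y$ over the groups is then at least $c/\beta-2/\rho$, except with probability $C/\rho$.

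By (ii), the groups in which $P$ or $P'$ contains no pinned interval contribute to this mean an amount with expectation at most

$$C\rho\log^2L\cdot r^{40}/\rho^2\le Cr^{-9}.$$

By Markov's inequality this amount is at most $r^{-7}$, except with probability $Cr^{-2}$. Hence, with probability at least $1-1/r$, some group has $Y\ge1/\rho$ and contains pinned intervals $I\subset P$ and $I'\subset P'$.

In that group, let $p$ be the thermal probability that an arc joins $J$ to $J'$. If there is no such arc, the products in (5) for $g_+$ and $g_-$ coincide. Cauchy–Schwarz and (8) therefore give

$$\rho^{-5}\le e^{K(g_-)}-e^{K(g_+)}\le\big(p\,e^{K(2g_-)}\big)^{1/2}\le C\sqrt p .$$

Thus $p\ge4/L$.

Finally, reverse the sign of one such arc, keeping $\Gamma$, $q+q'$ and the other signs fixed. This changes $q$ by $\pm(\delta_e-\delta_{e'})$. It shifts $I$ rigidly by one unit relative to $I'$, and so changes $F-F'$ by exactly one. By Lemma 3, $\operatorname{Var}(F-F')\ge p/4\ge1/L$. ∎

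## 4 Conclusions

For the model (1) with free boundary, anomalous relaxation holds at fixed positive temperature and for arbitrarily large samples. The exponent defined by the relaxation time is at least $c\kappa/T$. It exceeds 2 at low temperature, and its divergence as $T\to0$ is at least of the order fitted numerically in [5]. The slow variables depend only on boundary heights, so the bounds persist however fast the interior is updated.

Several questions remain open. The constants are not optimised, so the proof does not reach the neighbourhood of $T_C$, and we have no matching upper bound on $z$. Lemma 3 needs integer replica differences, which excludes finite $\lambda$. Lemma 4 needs the free boundary, since a domain wall can cross an interior line many times. We therefore do not bound the bulk growth exponent on the periodic lattice simulated in [4]. An interior version of Lemma 4 is the natural next step, as the proof of Proposition 1 applies unchanged to interior intervals.
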